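\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\cP}{\mathcal P}
\newcommand{\Uq}{U_q(\mathfrak g)}
\newcommand{\Up}{U_q(\mathfrak p)}
\newcommand{\Tq}{\mathcal T_q}
\newcommand{\Aq}{\mathcal A_q}
\newcommand{\Eq}{\mathcal E_q}
\newcommand{\Oq}{\mathcal O_q}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{\normalsize\bf THE QUANTUM BOREL-WEIL THEOREM\\ BY INTEGRATION BY PARTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Borel-Weil theorem of Gover and Zhang for
quantum homogeneous vector bundles. It covers all parabolic subalgebras, all
irreducible fibres, and sections with coefficients in the $C^*$-completion of
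the quantum group. Integration by parts shows that a holomorphic section is
determined by its integrals against one column of the matrix of one
irreducible representation. The resulting bound on the dimension is attained
by the obvious sections. The same argument shows that every holomorphic
distribution section is polynomial.
\end{abstract}

\section{\normalsize INTRODUCTION}

The Borel-Weil theorem realizes the irreducible representations of a compact
Lie group in the holomorphic sections of homogeneous bundles. Quantum versions
were found soon after quantum groups themselves
\cite{APW, Parshall, Biedenharn, Noumi}. More recent work describes
holomorphic sections through noncommutative differential calculi. We refer to
\cite{CMO, CDO, OS} for line bundles, and to \cite{Tanisaki} for vector
bundles and higher cohomology over irreducible flag manifolds. These recent
treatments are algebraic: the sections are polynomial, that is, finite
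combinations of matrix elements.

Gover and Zhang \cite[Theorem 4]{GZ} established a version with topology.
Their sections have coefficients in a quantum analog of the smooth functions,
so part of their assertion is that holomorphic sections are automatically
polynomial. They approximate a section by polynomials, expand each
approximation in matrix elements, and pass to the limit in the coefficients.
They then apply a formula, stated without proof, for the homomorphisms between
certain modules over a parabolic subalgebra $\Up$.

The purpose of this paper is to prove their theorem without expanding the
section at all. To a section $\zeta$ with values in $V$ we attach the map
\[
a\mapsto \int \zeta\, a
\]
from polynomials to $V$, where $\int$ is the Haar functional. If $\zeta$ is
holomorphic, this map is $\Up$-linear. It is therefore determined by its
values on lowest weight vectors, and when $V$ is irreducible these values are
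confined to a single line. This one observation gives the vanishing statement
and the sharp bound on the dimension, and regularity follows from the bound.
The only facts we quote are the standard ones which go into defining the
objects in the theorem. No result of \cite{GZ} is used.

Section 2 fixes the notation and records an elementary lemma on lowest weight
vectors. Section 3 defines holomorphic sections and justifies integration by
parts. The theorem is proved in Section 4, where the proof is also compared
with earlier ones and the sources of its ingredients are given. The appendix
treats the classical case.

\section{\normalsize QUANTIZED ENVELOPING ALGEBRAS AND QUANTUM GROUPS}

The facts stated without proof in this section are standard; see
\cite[Chapters 6, 7, 11]{KS} and \cite{DK, Woronowicz}. The notation is
essentially that of \cite{GZ}.

\subsection{Quantized enveloping algebras}

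Let $\g$ be a finite dimensional complex simple Lie algebra with simple roots
$\alpha_1,\dots,\alpha_r$. Let $E$ be their real span and $\cP_+\subset E$ the
set of dominant integral weights. Fix a real number $q>0$, $q\neq 1$, and put
$q_i=q^{(\alpha_i,\alpha_i)/2}$. The algebra $\Uq$ is generated by commuting
invertible elements $k_i$ and by $e_i$, $f_i$, subject to the quantum Serre
relations and
\begin{gather*}
k_ie_jk_i^{-1}=q^{(\alpha_i,\alpha_j)/2}e_j,\qquad
k_if_jk_i^{-1}=q^{-(\alpha_i,\alpha_j)/2}f_j,\\
[e_i,f_j]=\delta_{ij}\frac{k_i^2-k_i^{-2}}{q_i-q_i^{-1}}.
\end{gather*}
It is a Hopf algebra, with $\Delta(k_i)=k_i\otimes k_i$ and
$\Delta(x)=x\otimes k_i+k_i^{-1}\otimes x$ for $x=e_i,f_i$. We write
$\epsilon$ for the co-unit. The antipode is given by
\[
S(k_i)=k_i^{-1},\qquad S(e_i)=-q_ie_i,\qquad S(f_i)=-q_i^{-1}f_i.
\]

A vector $m$ has weight $\eta\in E$ if $k_im=q^{(\eta,\alpha_i)/2}m$ for all
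$i$. Weights are ordered by declaring sums of simple roots to be positive. For
$\lambda\in\cP_+$, let $W(\lambda)$ be the irreducible module with highest
weight $\lambda$. It has finite dimension $d_\lambda$ and a lowest weight
$\bar\lambda$. Its dual is $W(\lambda^\dagger)$, where
$\lambda^\dagger=-\bar\lambda$, so $\dagger$ is an involution of $\cP_+$.
Tensor products of these modules are direct sums of modules of the same kind.
We choose a basis $\{w^{(\lambda)}_j\}$ of $W(\lambda)$ such that
$w^{(\lambda)}_1$ has weight $\bar\lambda$.

\subsection{Parabolic subalgebras}

Fix $\Theta\subset\{1,\dots,r\}$. The parabolic subalgebra $\Up$ is generated
by all the $k_i^{\pm1}$, all the $e_i$, and the $f_j$ with $j\in\Theta$. Note
that $S(\Up)=\Up$. A nonzero weight vector in a $\Up$-module will be called a
\emph{lowest vector} if it is killed by the $f_j$, $j\in\Theta$. Since the
$f_j$ lower weights, any nonzero vector of lowest weight is a lowest vector.

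\begin{lemma}\label{lowest}
Let $m$ be a lowest vector of weight $\eta$. Then $\Up m$ is spanned by the
vectors $e_{i_1}\cdots e_{i_n}m$, $n\geq0$. In particular, $\Up m$ has lowest
weight $\eta$, with weight space $\C m$.
\end{lemma}

\begin{proof}
These vectors have weights $\eta+\alpha_{i_1}+\dots+\alpha_{i_n}$, so their
span is stable under the $k_i^{\pm1}$ as well as the $e_i$. If $u$ is one of
them, then $f_je_iu\in e_if_ju+\C u$. By induction on $n$, the span is also
stable under the $f_j$, $j\in\Theta$.
\end{proof}

The case $\Theta=\{1,\dots,r\}$ shows that the $e_i$ alone generate
$W(\lambda)$ from $w_1^{(\lambda)}$. Hence, for every $\Theta$,
\begin{equation}\label{cyclic}
W(\lambda)=\Up\, w_1^{(\lambda)}.
\end{equation}

\subsection{Quantum groups}

Define the matrix elements $t^{(\lambda)}_{ij}\in\Uq^*$ by
$xw_j^{(\lambda)}=\sum_i t^{(\lambda)}_{ij}(x)w_i^{(\lambda)}$, and let
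$T^{(\lambda)}$ be their span. Then
$\Tq=\sum_{\lambda\in\cP_+}T^{(\lambda)}$ is a Hopf $*$-algebra, with
operations dual to those of $\Uq$ and with the involution of the compact real
form. The involution maps $T^{(\lambda)}$ onto $T^{(\lambda^\dagger)}$. Right
and left translation are the actions of $\Uq$ on $\Tq$ given by
\[
(x\circ a)(y)=a(yx),\qquad (x\cdot a)(y)=a(S^{-1}(x)y).
\]
Both preserve each $T^{(\lambda)}$. Since
$x\circ t^{(\lambda)}_{ij}=\sum_k t^{(\lambda)}_{kj}(x)\,t^{(\lambda)}_{ik}$,
each row index $i$ gives a $\Uq$-module homomorphism
\begin{equation}\label{row}
W(\lambda)\to(\Tq,\circ),\qquad w_j^{(\lambda)}\mapsto t^{(\lambda)}_{ij}.
\end{equation}

The Haar functional on $\Tq$ is defined by $\int1=1$ and
$\int T^{(\lambda)}=0$ for $\lambda\neq0$. Thus
\begin{equation}\label{invariant}
\int x\circ a=\int x\cdot a=\epsilon(x)\int a .
\end{equation}
The form $(a,b)_h=\int a^*b$ is positive definite, and $\Tq$ acts on its
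Hilbert space completion by bounded left multiplications. The closure of $\Tq$
in the operator norm is the $C^*$-algebra $\Aq$. The Haar functional extends
continuously to it by $\int F=(1,F1)_h$.

\section{\normalsize HOLOMORPHIC SECTIONS AND INTEGRATION BY PARTS}

\subsection{Holomorphic sections}

The translations are extended by closure. For $F\in\Aq$ and $x\in\Uq$, one
sets
\begin{equation}\label{closure}
x\circ F=\lim_{n\to\infty}x\circ a_n
\end{equation}
if there are $a_n\in\Tq$ such that $a_n\to F$ and the limit exists, both in
the operator norm. One defines $x\cdot F$ similarly. The space $\Eq$ of smooth
functions consists of those $F$ for which $x\circ F$ and $x\cdot F$ exist for
all $x$. In \cite{GZ} the values $F(x)$ are also required to be finite. The
proof below is valid with or without this requirement, since it uses only
(\ref{closure}) and the inclusions $\Tq\subset\Eq\subset\Aq$.

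Let $V$ be a finite dimensional $\Up$-module, and let the translations act on
the first factor of $\Eq\otimes V$. The space of holomorphic sections of the
bundle induced by $V$ is
\[
\Oq(V)=\{\zeta\in\Eq\otimes V\mid
p\circ\zeta=(\id\otimes S(p))\zeta,\ \forall p\in\Up\}.
\]

\subsection{Integration by parts}

All the analysis we need is contained in the following lemma.

\begin{lemma}\label{parts}
Let $F\in\Aq$.

i). If $x\circ F$ exists, then
$\int(x\circ F)\,a=\int F\,(S(x)\circ a)$ for all $a\in\Tq$.

ii). If $\int Fa=0$ for all $a\in\Tq$, then $F=0$.
\end{lemma}

\begin{proof}
i). By (\ref{closure}) and continuity we may assume that $F\in\Tq$. The
Leibniz rule $x\circ(ab)=\sum(x_{(1)}\circ a)(x_{(2)}\circ b)$ and the
antipode axiom give
\[
(x\circ F)\,a=\sum_{(x)}x_{(1)}\circ\big(F\,(S(x_{(2)})\circ a)\big).
\]
Now integrate and use (\ref{invariant}).

ii). Let $b\in T^{(\lambda)}$. By positivity, $(c,b')\mapsto\int cb'$ is a
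nondegenerate pairing of the finite dimensional spaces
$T^{(\lambda^\dagger)}$ and $T^{(\lambda)}$. So there is
$b'\in T^{(\lambda)}$ with $\int bc=\int cb'$ for all
$c\in T^{(\lambda^\dagger)}$. If $c\in T^{(\kappa)}$ with
$\kappa\neq\lambda^\dagger$, both sides vanish, because by Schur's lemma the
tensor products of $W(\lambda)$ and $W(\kappa)$ have no trivial summand. The
identity therefore holds for all $c\in\Tq$, and by continuity for all
$c\in\Aq$. Hence $(b^*,Fa)_h=\int bFa=\int Fab'=0$ for every $a\in\Tq$. As the
elements $b^*$ span $\Tq$, the operator $F$ is zero.
\end{proof}

The lemma also confirms that (\ref{closure}) does not depend on the sequence
chosen. The same is true of $x\cdot F$, for which the computation in i), with
the opposite co-multiplication, gives
$\int(x\cdot F)\,a=\int F\,(S^{-1}(x)\cdot a)$.

\section{\normalsize QUANTUM BOREL-WEIL THEOREM}

Throughout this section, $V_\mu$ is a finite dimensional irreducible
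$\Up$-module, whose highest and lowest weights are $\mu$ and $\tilde\mu$.
These are not assumed to be integral.

\begin{theorem}[Gover and Zhang]\label{BW}
Under left translation, $\Oq(V_\mu)$ is a $\Uq$-module, and
\[
\Oq(V_\mu)\cong
\begin{cases}
W((-\tilde\mu)^\dagger), & -\tilde\mu\in\cP_+,\\
0, & \text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Choose a nonzero $v\in V_\mu$ of weight $\tilde\mu$. It generates $V_\mu$, so
by Lemma~\ref{lowest} it spans its weight space.

\medskip
\noindent\emph{Step 1: the upper bound.} For
$\zeta=\sum_sF_s\otimes v_s\in\Aq\otimes V_\mu$, where $\{v_s\}$ is a basis of
$V_\mu$, define
\[
\widehat\zeta:\Tq\to V_\mu,\qquad
\widehat\zeta(a)=\sum_s\Big(\int F_s\,a\Big)v_s .
\]
By part ii) of Lemma \ref{parts}, $\widehat\zeta$ determines $\zeta$. If
$\zeta\in\Oq(V_\mu)$, part i) gives
\[
\widehat\zeta(S(p)\circ a)=\widehat{p\circ\zeta}\,(a)=S(p)\,\widehat\zeta(a),
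\qquad p\in\Up,
\]
so $\widehat\zeta$ is $\Up$-linear.

By (\ref{cyclic}) and (\ref{row}), the $\Up$-module $\Tq$ is generated by the
lowest vectors $t^{(\lambda)}_{i1}$, of weights $\bar\lambda$. If
$\widehat\zeta(t^{(\lambda)}_{i1})$ is nonzero, it is a lowest vector of
weight $\bar\lambda$, and it generates the irreducible module $V_\mu$. By
Lemma \ref{lowest}, $\bar\lambda=\tilde\mu$, and the vector lies in $\C v$.

Now $\bar\lambda=\tilde\mu$ means that $\lambda^\dagger=-\tilde\mu$. If
$-\tilde\mu\notin\cP_+$, there is no such $\lambda$, and $\Oq(V_\mu)=0$.
Otherwise the only one is $\nu=(-\tilde\mu)^\dagger$. Then $\zeta$ is
determined by the $d_\nu$ values $\widehat\zeta(t^{(\nu)}_{i1})\in\C v$, which
depend linearly on it. Hence
\[
\dim\Oq(V_\mu)\leq d_\nu .
\]

\noindent\emph{Step 2: the sections.} Suppose that $-\tilde\mu\in\cP_+$. Let
$D\subset W(\nu)\oplus V_\mu$ be the $\Up$-submodule generated by the lowest
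vector $(w_1^{(\nu)},v)$, of weight $\tilde\mu$. By Lemma~\ref{lowest} it does
not contain $(0,v)$, so $D\cap V_\mu=0$ by irreducibility. By (\ref{cyclic})
it projects onto $W(\nu)$. Thus $D$ is the graph of a nonzero $\Up$-linear map
$\phi:W(\nu)\to V_\mu$.

For $w\in W(\nu)$, put
\begin{equation}\label{section}
\zeta_w(x)=\phi(S(x)w),\qquad x\in\Uq.
\end{equation}
The components of $\zeta_w$ lie in $S(T^{(\nu)})$, so
$\zeta_w\in\Tq\otimes V_\mu$. For $p\in\Up$ and $y\in\Uq$ we have
\begin{align*}
(p\circ\zeta_w)(x)&=\phi(S(p)S(x)w)=S(p)\,\zeta_w(x),\\
(y\cdot\zeta_w)(x)&=\phi(S(x)yw)=\zeta_{yw}(x).
\end{align*}
So $w\mapsto\zeta_w$ maps $W(\nu)$ equivariantly into $\Oq(V_\mu)$. This map
is nonzero, since $\zeta_w(1)=\phi(w)$. It is therefore injective, and by
Step 1 it is onto.
\end{proof}

One may also allow fibres on which the $k_i$ have arbitrary complex
eigenvalues. Step 1 shows that a nonzero section forces the fibre to be
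generated by a lowest vector of some weight $\bar\lambda$, so these additional
fibres give no sections.

Let us compare this with the two established lines of proof. The first counts
multiplicities in the Peter-Weyl decomposition. It is the method of \cite{GZ},
which is the closest earlier work, and it appears in algebraic form in
\cite{Zhang} and in the Liouville theorem of \cite[Section 4]{CDO}. To obtain
Theorem \ref{BW} in this way one needs the linear independence of the matrix
elements, the continuity of the coefficients of an expansion, the fact that
these coefficients determine an element of $\Aq$, and the dimensions of the
spaces $\Hom_{\Up}(W(\lambda),V_\mu)$. Step 1 is a transposed form of this
count, and the transposition is what shortens it. A homomorphism out of $\Tq$
is controlled by any set of generators, so no basis of $\Tq$, no expansion and
no sequences of homomorphisms occur. We also need no description of the
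irreducible $\Up$-modules, and the reductive part of $\Up$ is never
introduced.

The second line of proof is that of algebraic induction
\cite[II.2]{Jantzen}, quantized in \cite{APW}. It uses the big cell, or the
triangular decomposition, to show that the induced module has at most one line
of extremal vectors, and then applies complete reducibility to that module. It
concerns locally finite sections, so it yields Theorem \ref{BW} only after a
separate proof that the elements of $\Oq(V_\mu)$ are polynomial. In the proof
above, this comes out of the dimension count.

The individual devices are classical. Lemma \ref{lowest} and the use of a
diagonal submodule come from the usual uniqueness proof for highest weight
modules \cite[Chapter VII]{Serre}. Formula (\ref{section}) is the map of
Frobenius reciprocity, and gives the same sections as in \cite{GZ}. The
identity $\int bc=\int cb'$ is a weak form of Woronowicz's modular property
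\cite{Woronowicz}, obtained here in the way one constructs a Nakayama
automorphism. Part ii) of Lemma \ref{parts} is the known faithfulness of the
Haar state on a reduced compact quantum group; see \cite{BMT}.

We finish with two consequences. The first follows at once from
(\ref{section}), and is also contained in \cite{GZ}.

\begin{corollary}
Every element of $\Oq(V_\mu)$ lies in $\Tq\otimes V_\mu$. For the trivial
module, $\Oq(\C)=\C\epsilon$.
\end{corollary}

For the second, call any linear map $u:\Tq\to V_\mu$ a \emph{distribution}. No
continuity or growth condition is imposed. In agreement with Lemma
\ref{parts}, define $(x\circ u)(a)=u(S(x)\circ a)$, and call $u$ holomorphic
if $p\circ u=S(p)u$ for all $p\in\Up$.

\begin{corollary}
Every holomorphic distribution is of the form $\widehat\zeta$ for a unique
polynomial section $\zeta\in\Oq(V_\mu)$.
\end{corollary}

\begin{proof}
The holomorphic distributions form the space $\Hom_{\Up}(\Tq,V_\mu)$. The
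count in Step 1 used only the $\Up$-linearity of $\widehat\zeta$. So this
space is zero if $-\tilde\mu\notin\cP_+$, and has dimension at most $d_\nu$
otherwise. By the theorem, the injection $\zeta\mapsto\widehat\zeta$ is onto.
\end{proof}

\section{\normalsize APPENDIX: THE CLASSICAL CASE}

Let $G$ be a compact, connected and simply connected Lie group with
complexified Lie algebra $\g$. Let $\mathfrak p\subset\g$ be a standard
parabolic subalgebra, and let $\rho$ be a finite dimensional irreducible
representation of $\mathfrak p$ on $V$. Regard the elements of $\g$ as complex
left invariant vector fields, and put
\[
\mathcal O(V)=\{\zeta\in C^\infty(G,V)\mid X\zeta+\rho(X)\zeta=0,\
\forall X\in\mathfrak p\}.
\]
When $\rho$ integrates to the parabolic subgroup $P$, this is the space of
holomorphic sections of the induced bundle over $G^{\C}/P$.

For a representative function $a$, let
$\widehat\zeta(a)=\int_G\zeta(g)a(g)\,dg$. These functions are dense in
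$C(G)$, so $\widehat\zeta$ determines $\zeta$. For $\zeta\in\mathcal O(V)$ and
$X\in\mathfrak p$, ordinary integration by parts gives
\[
\widehat\zeta(Xa)=-\int_G(X\zeta)\,a\,dg=\rho(X)\,\widehat\zeta(a).
\]
Lemma \ref{lowest} holds for $U(\mathfrak p)$ with the same proof, and the two
steps of Section~4 go through, with (\ref{section}) replaced by
$\zeta_w(g)=\phi(g^{-1}w)$. This gives the classical theorem, without the
elliptic theory and the open dense orbit used in the appendix of \cite{GZ}.

\end{document}
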